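# The minimax risk of estimating mutual information through any known channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax risk of estimating the mutual information across a known channel from $n$ samples of an unknown input. One formula holds for every channel of finite capacity, up to universal constants and an additive term $O(n^{-1/2}\log n)$. The noiseless channel gives the classical rate $k/(n\log n)$ for discrete entropy. The Gaussian channel gives the smoothed entropy problem of Goldfeld, Greenewald, Niles-Weed and Polyanskiy. For that problem on the cube, we find the logarithm of the sample complexity to second order and show that it is the same for noisy and clean samples. On the Euclidean ball, we find the exact exponential order of the risk at every exponential sample size.

## 1. Introduction

A channel is a jointly measurable family of probability densities $W(y|x)$ on standard Borel spaces, with respect to a $\sigma$-finite measure $dy$. For an input law $P$, let $X\sim P$ and $Y\sim W(\cdot|X)$, and put
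$$q(y)=q_P(y)=\int W(y|x)P(dx),\qquad L=\frac{W(Y|X)}{q(Y)},\qquad I(P)=\mathbb E\log L .$$
We assume $\sup_PI(P)<\infty$ and study
$$\mathcal R_n=\inf_{\hat I}\sup_P\mathbb E\,|\hat I(X_1,\dots,X_n)-I(P)|,\qquad X_i\overset{\rm iid}\sim P .$$
For Gaussian noise $\mathcal N_\sigma=\mathcal N(0,\sigma^2I_d)$ we have $I(P)=h(P*\mathcal N_\sigma)-h(\mathcal N_\sigma)$, so this is the problem of [1].

### Previous results

*Gaussian noise.* For $P$ on $[-1,1]^d$, [1] bounds the risk of the plug-in estimator by $e^{O(d)}n^{-1/2}$. It also uses capacity-achieving codes to prove an exponential lower bound on the sample size. The two exponents do not match. That paper asks for the sharp dependence on dimension, for other noise models, and for estimation from noisy samples. Later work treats rates in fixed dimension [2] and nearly low-dimensional inputs [3].

*Soft covering.* The bias of the plug-in estimator is the divergence studied in channel resolvability. That theory identifies capacity as the first-order threshold [4, 5]. It also gives exact exponents for a fixed i.i.d. or constant-composition input [6, 7]. It does not give lower bounds for general estimators.

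*Noiseless channels.* On $k$ symbols, the risk is of order $k/(n\log k)+n^{-1/2}\log k$ for $n\gtrsim k/\log k$. This is due to Valiant and Valiant [8], Wu and Yang [9], and Jiao, Venkat, Han and Weissman [10].

*General channels.* There are Monte Carlo upper bounds [11] and obstructions to distribution-free estimation [12]. To my knowledge, no matching bounds were known.

### New results

Throughout, $c,C>0$ are universal constants that may change from line to line, and $\log_+=\max(\log,0)$. Define
$$\kappa(v)=\log_+(1/v)+e^{-\sqrt v},\qquad \Phi(m)=\sup_P\mathbb E\,\kappa(m/L).$$

**Theorem 1.** For every channel of finite capacity and every $n\ge C$,
$$c\,\Phi(Cn\log n)-C\frac{\log n}{\sqrt n}\ \le\ \mathcal R_n\ \le\ C\,\Phi(cn\log n)+C\frac{\log n}{\sqrt n}.$$

For the noiseless channel on $k\ge2$ symbols, $\Phi(m)=\sup_p\sum_ip_i\kappa(mp_i)\asymp k/m$ when $m\ge k$. This recovers the large-alphabet rate. If the symbol is instead replaced by a uniform one with probability $1/2$, then $L\le k+1$, and $\Phi(m)=\exp(-\Theta(\sqrt{m/k}))$ when $m\ge 2k$.

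The gain of a factor $\log n$ over the plug-in estimator is universal. Let $P_n$ be the empirical measure. The plug-in bias is
$$B_n(P)=I(P)-\mathbb EI(P_n)=\mathbb E\,D(q_{P_n}\|q_P).$$

**Corollary 2.** For every channel of finite capacity and every $n\ge C$,
$$\mathcal R_n\le C\sup_PB_{\lceil n\log n\rceil}(P)+Cn^{-1/2}\log n .$$

We next consider the cube. Let $\mathsf C$ be the capacity of the scalar Gaussian channel with input in $[-1,1]$ and noise variance $\sigma^2$. It is attained by a unique input law $P^*$ [13]. Let $\mathsf V=\operatorname{Var}_{P^*}(\log L)>0$.

Let $n_{\rm clean}(\varepsilon)$ be the least number of samples from $P$ needed to estimate $h(P*\mathcal N_\sigma)$ with mean absolute error at most $\varepsilon$, for all $P$ on $[-1,1]^d$. Define $n_{\rm noisy}(\varepsilon)$ in the same way using samples from $P*\mathcal N_\sigma$.

**Theorem 3.** Fix $\sigma>0$. Let $d\to\infty$ with $\varepsilon=\varepsilon_d\in(0,1]$ and $\log(1/\varepsilon)=o(d)$. Then both $\log n_{\rm clean}(\varepsilon)$ and $\log n_{\rm noisy}(\varepsilon)$ equal
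$$d\,\mathsf C+(1+o(1))\sqrt{d\,\mathsf V\log(d/\varepsilon^2)}.$$

On the ball we also resolve exponentially small errors. Fix $S>0$ and define
$$a(z)=\tfrac12\big(1+\sqrt{1+4z^2}\big),\qquad G(z)=a(z)-1-\tfrac12\log a(z),$$
$$\Gamma(s)=\max_{r>0}\Big\{\tfrac12(1-r^2-S)+\log r+G\big((1+s)r\sqrt S\big)-sG\big(r\sqrt S\big)\Big\},$$
$$E(R)=\max_{0\le s\le1}\{sR-\Gamma(s)\}.$$

**Theorem 4.** Let $\sigma=1$, and let $P$ range over all laws on the ball of radius $\sqrt{dS}$ in $\mathbb R^d$. Fix $R>0$ and let $n=\lceil e^{dR}\rceil$. As $d\to\infty$,
$$\mathcal R_n=e^{-d\min\{E(R),\,R/2\}+o(d)},$$
$$\sup_P\mathbb E\,D(P_n*\mathcal N_1\|P*\mathcal N_1)=e^{-dE(R)+o(d)},$$
$$\sup_P\mathbb E\,\chi^2(P_n*\mathcal N_1\|P*\mathcal N_1)=n^{-1}e^{d\Gamma(1)+o(d)}.$$

For $S=1$ we get $\Gamma(1)\approx0.48$, where [1, Corollary 1] has the exponent $4$.

These theorems concern classes defined by a support constraint. They do not determine the risk over the subgaussian class of [1]. The estimator that uses noisy samples is not computationally efficient.

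### Tools

The upper bound in Theorem 1 rests on an identity that gives every mutual information the form of a discrete entropy. The lower bound uses moment matching, as in [9, 10], but applies it to the jump sizes of a random measure.

We use the Poincaré inequality for a Poisson process $\Pi$ of intensity $\nu$ [14, Theorem 18.7]. For square-integrable $F$,
$$\operatorname{Var}F(\Pi)\le\mathbb E\int\big(F(\Pi+\delta_x)-F(\Pi)\big)^2\nu(dx).\tag{1}$$
Also, for $\psi(z)=z\log z$ and $Z\ge0$ with finite positive mean,
$$\mathbb E\psi(Z)-\psi(\mathbb EZ)=\int_0^\infty\big(\mathbb Ee^{-sZ}-e^{-s\mathbb EZ}\big)\frac{ds}{s^2}.\tag{2}$$
This follows from $\psi''(z)=\int_0^\infty e^{-sz}ds$, Taylor's formula at $\mathbb EZ$, and Tonelli's theorem.

## 2. Mutual information and acceptance probabilities

Let $U$ be uniform on $(0,1)$ and independent of $(X,Y)$. Put
$$T=U\,W(Y|X),\qquad K(x;y,t)=\min\{1,W(y|x)/t\},\qquad \pi(y,t)=\int K(x;y,t)P(dx).$$
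Thus $\pi(y,t)$ is the acceptance probability of a rejection sampler with threshold $t$. Write $\pi=\pi(Y,T)$.

**Lemma 5.**

(a) $I(P)=\mathbb E\log(1/\pi)$.

(b) For $a>0$ and measurable $h\ge0$,
$$\mathbb P\big(\pi<1/a,\ T>h(Y)\big)\le2\,\mathbb P\big(L>a/2,\ W(Y|X)>h(Y)\big).$$

(c) For $\varphi=\varphi(Y,T)\ge0$,
$$\int\big(\mathbb E[K(x;Y,T)\,\varphi/\pi]\big)^2P(dx)\le9\,\mathbb E\varphi^2.$$

*Proof.* Let $\mu_y(t)=t\pi(y,t)=\int\min\{W(y|x),t\}P(dx)$. The pair $(Y,T)$ has density $\mu_y'(t)=P\{x:W(y|x)>t\}$, and $\mu_y(\infty)=q(y)$.

(a) By the probability integral transform, $U'=\mu_Y(T)/q(Y)$ is uniform on $(0,1)$. Since $1/\pi=LU/U'$, the claim follows.

(b) Condition on $Y=y$. We first show that
$$\mathbb P(\pi<1/a\mid y)\le2\,\mathbb P(L>a/2\mid y).$$
This is trivial unless $\mathbb P(L\le a/2\mid y)\ge\frac12$. In that case
$$\pi(y,t)=\mathbb E\big[\min\{1/L,\,q(y)/t\}\mid y\big]\ge\tfrac12\min\{2/a,\,q(y)/t\}.$$
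So $\pi<1/a$ forces $T>aq(y)/2$, and hence $L>a/2$.

Given $y$, the two events on the left of (b) are upper sets in $T$. The two events on the right are upper sets in $W(y|X)$. The probability of each intersection is therefore the smaller of the two probabilities. Since $T\le W(Y|X)$, (b) follows.

(c) With $w=W(y|x)$, the inner expectation equals $\int w(\alpha+\beta)\,dy$, where
$$\alpha=\frac1w\int_0^w\varphi\,\frac{t\mu_y'(t)}{\mu_y(t)}\,dt,\qquad\beta=\int_w^\infty\varphi\,\frac{d\mu_y(t)}{\mu_y(t)}.$$
By Jensen's inequality, it suffices to bound $\mathbb E(\alpha+\beta)^2$, evaluated at $(X,Y)$.

Since $t\mu_y'\le\mu_y$, we have $\alpha\le\mathbb E[\varphi|X,Y]$. Hence $\mathbb E\alpha^2\le\mathbb E\varphi^2$. Since $\int w\mathbf 1\{w\le t\}P(dx)\le\mu_y(t)$,
$$\mathbb E\beta^2\le\int dy\iint\frac{\varphi(y,s)\varphi(y,t)}{\max\{\mu_y(s),\mu_y(t)\}}\,d\mu_y(s)\,d\mu_y(t)\le4\,\mathbb E\varphi^2 .$$
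The last step is Hardy's inequality, in the form $\iint f(u)f(v)/\max(u,v)\,du\,dv\le4\int f^2$. The triangle inequality in $L^2$ finishes the proof. ∎

## 3. The upper bound in Theorem 1

Let $m=c_0n\log n$, where $c_0$ is a small universal constant. Put $\theta=m/n$ and $\varepsilon=\Phi(m)$. We construct an estimator with risk at most $C(\varepsilon+n^{-1/2}\log n)$ that uses $5n$ samples. Rescaling $n$ then gives the theorem. The estimator is randomized, and averaging over its randomness can only reduce the risk.

Take $n$ large enough that $m\ge1$. The definition of $\Phi$ gives, for every $P$ and every $a>0$,
$$\mathbb P(L\ge a)\le\varepsilon e^{\sqrt{m/a}},\qquad I(P)\le\log m+\varepsilon.\tag{3}$$
Taking $P$ to be a point mass shows that $\varepsilon\ge e^{-\sqrt m}$.

### The estimator

Take three independent samples from $P$:

- $n$ *pilot* points;
- $n$ *query* points;
- a Poisson process $\Pi$ of intensity $nP$.

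If $\Pi$ would need more than $3n$ points, output zero. This adds at most $e^{-n}(\log m+\varepsilon)$ to the risk, so we ignore it below.

For an integer $k\ge2$, let
$$f_k(u)=\operatorname{sinc}^{2k}\big(60\sqrt{mu}/k\big)=\sum_{i\ge0}b_{k,i}\frac{(nu)^i}{i!},\qquad\operatorname{sinc}x=\frac{\sin x}{x}.$$
We have $f_k(u)=\mathbb E\cos(\xi\sqrt u)$, where $\xi$ is a sum of $2k$ independent uniform variables and $|\xi|\le120\sqrt m$. Hence $b_{k,0}=1$ and, uniformly in $k$,
$$|b_{k,i}|\le(120^2\theta)^i\frac{i!}{(2i)!}\le\frac{(120^2\theta)^i}{i!}\le2^{-i}e^{C\theta}.\tag{4}$$
Define
$$A_k(u)=\int_u^1\frac{1-e^{-nv}f_k(v)}v\,dv,\qquad g_k(j)=A_k(0)-\sum_{i=1}^j\frac{1-b_{k,i}}i .$$
Then $\mathbb Eg_k(\operatorname{Poi}(nu))=A_k(u)$, because the two sides agree at $u=0$ and have the same derivative. Since $0\le1-e^{-nv}f_k(v)\le\min\{1,(n+Cm)v\}$, we have $0\le A_k\le C\log n$ on $[0,1]$.

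Let $\beta(y,t)$ be the $\lceil n/2\rceil$-th smallest value of $K(x;y,t)$ over the pilot points $x$. Put
$$k(y,t)=2+\big\lfloor\sqrt{m\beta(y,t)}\big\rfloor .$$
For each query point $X_i$, simulate $(Y_i,T_i)$. Accept each $x\in\Pi$ independently with probability $K(x;Y_i,T_i)$, and let $N_i$ be the number accepted. The estimator is
$$\hat I=\frac1n\sum_{i=1}^ng_{k(Y_i,T_i)}(N_i).$$
We drop the index $i$ for a generic query. Given the pilot sample and $(Y,T)$, we have $N\sim\operatorname{Poi}(n\pi)$.

### Bias

By Lemma 5(a), $I(P)-\mathbb E[\hat I\mid\text{pilot}]=\mathbb E[\mathsf e\mid\text{pilot}]$, where
$$\mathsf e=\int_\pi^1e^{-nv}f_k(v)\frac{dv}v\ge0 .$$
Put $z=m\pi$. We claim that for integers $j\ge2$ and real $s\ge j^2$,
$$\mathbb P(z<s,\ m\beta<j^2)\le4\varepsilon e^{2j}s/j^2.\tag{5}$$

If $j^2>m$, the right side exceeds one. Otherwise, $m\beta<j^2$ implies that $T>(m/j^2)W(Y|x_0)$ for at least half of the pilot points $x_0$. By Lemma 5(b), the left side of (5) is then at most $4\sup_{x_0}\mathbb P(\mathcal A_{x_0})$, where
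$$\mathcal A_{x_0}=\big\{L>m/(2s),\ W(Y|X)>(m/j^2)W(Y|x_0)\big\}.$$
Let $\alpha=j^2/s$ and $P'=\alpha P+(1-\alpha)\delta_{x_0}$. On $\mathcal A_{x_0}$ we have $q_{P'}(Y)/W(Y|X)\le3j^2/m$. Applying (3) to $P'$ gives $\alpha\,\mathbb P(\mathcal A_{x_0})\le\varepsilon e^{\sqrt3j}$. This proves (5).

By Markov's inequality and a union bound over subsets of the pilot sample,
$$\mathbb P(\beta>16\pi\mid Y,T)\le2^n16^{-n/2}=2^{-n}.$$
Since $\mathsf e\le\log(1/\pi)$, this event contributes at most $2^{-n}I(P)$ to $\mathbb E\mathsf e$. On its complement we use
$$\mathsf e\le\int_z^\infty\min\Big\{1,\Big(\frac{k^2}{3600w}\Big)^k\Big\}\frac{dw}w .$$

- If $k=2$, this is at most $\log_+(1/z)+\min\{1,z^{-2}\}$.
- If $k\ge3$, then $z\ge(k-2)^2/16\ge k^2/144$, so it is at most $25^{-k}\min\{1,k^4/z^2\}$.

Lemma 5(b) gives $\mathbb E\log_+(1/z)\le2\,\mathbb E\log_+(2L/m)\le C\varepsilon$. By (5),
$$\mathbb E\big[\min\{1,j^4/z^2\};\,k=j\big]=\int_0^1\mathbb P\big(z<j^2/\sqrt r,\ k=j\big)\,dr\le8\varepsilon e^{2j}.$$
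Since $e^2<25$, summing over $j$ gives
$$\mathbb E\mathsf e\le C\varepsilon+2^{-n}\log m.\tag{6}$$

### Variance

Condition on the pilot sample. Let $\lambda=n\pi$ and
$$\delta=g_k(N+1)-g_k(N)=-\frac{1-b_{k,N+1}}{N+1}.$$
The Poisson probabilities satisfy $\lambda^rp_\lambda(j)/(j+1)^2\le2p_\lambda(j+r)$ for $r=1,2$. Together with (4), this gives
$$(\lambda+\lambda^2)\,\mathbb E[\delta^2\mid Y,T]\le C\big(1+e^{C\theta}e^{-\lambda/2}\big).\tag{7}$$

The summands of $\hat I$ are i.i.d. given $\Pi$. With $F(\Pi)=\mathbb E[g_k(N)\mid\Pi]$, it follows that
$$\operatorname{Var}\hat I\le n^{-1}\operatorname{Var}g_k(N)+\operatorname{Var}F(\Pi).$$
For the first term, condition on $(Y,T)$ and apply (1) to a single Poisson variable. This gives $\operatorname{Var}g_k(N)\le C\log^2n+\mathbb E[\lambda\delta^2]$.

For the second term,
$$F(\Pi+\delta_x)-F(\Pi)=\mathbb E[K(x;Y,T)\,\delta\mid\Pi].$$
By Minkowski's inequality, its $L^2$ norm is at most $\mathbb E[K(x;Y,T)\varphi/\pi]$, where $\varphi=\pi\,\mathbb E[\delta^2|Y,T]^{1/2}$. So (1) and Lemma 5(c) give $\operatorname{Var}F\le9n^{-1}\mathbb E[\lambda^2\delta^2]$.

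Finally, Lemma 5(b) and (3) give
$$\mathbb P(\pi<v)\le2\varepsilon e^{\sqrt{2mv}}\le2\varepsilon e^{2\theta+nv/4}.$$
Integrating, $\mathbb Ee^{-\lambda/2}\le4\varepsilon e^{2\theta}$. By (7),
$$\operatorname{Var}\hat I\le\frac Cn\big(\log^2n+\varepsilon e^{C\theta}\big).$$
Choose $c_0$ so that $e^{C\theta}\le\sqrt n$. The variance is then at most $C(\varepsilon^2+n^{-1}\log^2n)$. Together with (6), this proves the upper bound. ∎

## 4. The lower bound in Theorem 1

Fix $P$. Let $D=\lceil2\log n\rceil$, $t=200nD$ and $\phi=\mathbb E\kappa(360t/L)$. It suffices to show that $\mathcal R_n\ge c\phi$ whenever $\phi\ge Cn^{-1/2}\log n$. We construct two random perturbations of $P$ that cannot be distinguished but have different mutual information.

### Step 1: two laws for atom sizes

For $0\le j\le D$, let
$$u_j=\frac{1+D^2(1-\cos(j\pi/D))}t,\qquad c_j=\prod_{i\ne j}\frac{u_i}{u_i-u_j}.$$
By Lagrange interpolation, $\omega=\delta_0-\sum_jc_j\delta_{u_j}$ annihilates all polynomials of degree at most $D$.

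The sign of $c_j$ is $(-1)^j$. Apply $\omega$ to $\mathsf T_D(1+(1-tu)/D^2)$, where $\mathsf T_D$ is the Chebyshev polynomial. This gives
$$\sum_j|c_j|=\mathsf T_D(1+D^{-2})\le\cosh\sqrt2<3 .$$
So the positive and negative parts of $\omega$ have equal mass, which lies in $[1,2]$. Normalize them to probability measures $\rho_0$ and $\rho_1$. Their first $D$ moments agree.

The numbers $|c_j|u_j$ are proportional to the absolute barycentric weights of the Chebyshev extreme points. These weights are equal, apart from a factor $\frac12$ at the endpoints [15, Theorem 5.2]. Hence $|c_j|u_j\le2|c_0|u_0\le6/t$, and
$$\int u\,\rho_i(du)\le1/n.\tag{8}$$

Let $\Sigma=\sum_jE_j/u_j$, with $E_j$ independent standard exponential variables. The formula for the distribution function of such a sum reads
$$\mathbb P(\Sigma\le\lambda)=1-\sum_jc_je^{-\lambda u_j}=\int e^{-\lambda u}\,\omega(du).$$
In particular, the Laplace transforms of $\rho_0$ and $\rho_1$ are ordered. We need a quantitative form of this.

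Since $tu_j\ge1+2j^2$,
$$\mathbb Ee^{-z\Sigma/t}\ge\prod_{j\ge0}\Big(1+\frac z{1+2j^2}\Big)^{-1}\ge\frac{e^{-\pi\sqrt{z/2}}}{1+z}\ge e^{-4\sqrt z}.$$
For $v\ge1$, take $z=25v^2$. Then $\mathbb P(\Sigma\le t/v)\ge e^{-20v}-e^{-25v}$. Therefore $\mathbb P(\Sigma\le\lambda)\ge ce^{-20t/\lambda}$ for all $\lambda>0$. The functions
$$h_i(\lambda)=\int_0^1\!\!\int e^{-r\lambda u}\rho_i(du)\,dr\in[0,1]$$
thus satisfy
$$h_0(\lambda)-h_1(\lambda)\ge ce^{-40t/\lambda}.\tag{9}$$

### Step 2: the priors and their separation

For $i=0,1$, let
$$\Xi_i=\rho_i(\{0\})\,P+\sum_{(x,u)}u\,\delta_x,$$
where the sum runs over a Poisson process of intensity $P(dx)\rho_i(du)/u$ on $\{u>0\}$. Then $\mathbb E\Xi_i=P$. By (8), the total mass $|\Xi_i|$ has variance at most $1/n$.

Let $J(\Xi)=|\Xi|\,I(\Xi/|\Xi|)$, with $J(0)=0$. Let $Z_i(y)=\int W(y|x)\Xi_i(dx)/q(y)$. Then
$$J(\Xi_i)=\int D\big(W(\cdot|x)\,\|\,q\big)\,\Xi_i(dx)-\int q\,\psi(Z_i)\,dy+\psi(|\Xi_i|).\tag{10}$$
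The first term has mean $I(P)$. The last has mean in $[0,1/n]$.

The Laplace functional of the Poisson process gives
$$\mathbb Ee^{-sZ_i(y)}=\exp\big(-s\,\mathbb E[h_i(sL)\mid Y=y]\big).$$
Since $h_1\le h_0\le1$,
$$\mathbb Ee^{-sZ_1(y)}-\mathbb Ee^{-sZ_0(y)}\ge se^{-s}\,\mathbb E[(h_0-h_1)(sL)\mid Y=y].$$
Combining this with (2), (9) and (10),
$$\Delta:=\mathbb EJ(\Xi_0)-\mathbb EJ(\Xi_1)\ge c\,\mathbb E\int_0^\infty e^{-s-40t/(sL)}\frac{ds}s-\frac1n .$$
Restrict the integral $\int_0^\infty e^{-s-v/s}ds/s$ to $[\sqrt v,2\sqrt v]$, and also to $[v,1]$ when $v<1$. The two resulting bounds show that it is at least $c\kappa(9v)$. Hence $\Delta\ge c\phi$.

### Step 3: concentration

The mutual information of a mixture of two inputs exceeds the corresponding average by an amount between zero and the entropy of the mixing weights. Since $I(\delta_x)=0$,
$$0\le J(\Xi+u\delta_x)-J(\Xi)\le u\big(1+\log(1+|\Xi|/u)\big).$$
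All jumps satisfy $u\ge1/t$. So (1) and (8) give $\operatorname{Var}J(\Xi_i)\le Cn^{-1}\log^2n$. Also, by (10),
$$0\le\mathbb EJ(\Xi_i)\le I(P)+1/n\le C\log n+\phi.$$
By Chebyshev's inequality, with probability at least $0.95$ we have $|\Xi_i|\ge\frac12$ and
$$\big|I(\Xi_i/|\Xi_i|)-\mathbb EJ(\Xi_i)\big|\le C\,\frac{\log n+\phi}{\sqrt n}\le\frac\Delta4.\tag{11}$$

### Step 4: indistinguishability

Given $\Xi_i$, observe a Poisson process of intensity $4n\Xi_i$. By the marking theorem, its unconditional law has the following description. Independently for each $k\ge1$, draw a $\operatorname{Poi}(\nu_i(k))$ number of i.i.d. points from $P$ and repeat each of them $k$ times, where
$$\nu_i(k)=4n\int e^{-4nu}\frac{(4nu)^{k-1}}{k!}\,\rho_i(du).$$
Expand the exponential and cancel the matching moments. Since $8nu_D\le0.12D$, the total variation distance between the two observations is at most
$$\sum_k|\nu_0(k)-\nu_1(k)|\le4n\sum_{r>D}\frac{(8nu_D)^r}{r!}\le4n\sum_{r>D}3^{-r}\le\frac2n.\tag{12}$$

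With probability at least $0.9$, (11) holds and at least $n$ points are observed. Given $\Xi_i$ and their number, the points in random order are i.i.d. from $\Xi_i/|\Xi_i|$. By Markov's inequality, an estimator with maximal risk below $\Delta/40$ would identify $i$ with probability at least $0.8$ under each prior. This contradicts (12). Hence $\mathcal R_n\ge\Delta/40\ge c\phi$. ∎

## 5. Proof of Corollary 2

We show that
$$\tfrac12\,\mathbb E\log(1+L/n)-\tfrac1{2n}\le B_n(P)\le\mathbb E\log(1+L/n).\tag{13}$$
The upper bound is standard in soft covering.

Fix $y$. Let $\ell_i=W(y|X_i)/q(y)$ and $Z=n^{-1}\sum_i\ell_i$, so that $B_n=\int q\,\mathbb E\psi(Z)\,dy$. By symmetry and Jensen's inequality,
$$\mathbb E\psi(Z)=\mathbb E[\ell_1\log Z]\le\mathbb E[\ell_1\log(1+\ell_1/n)].$$
For the lower bound, convexity of $x\mapsto x^n$ gives
$$\mathbb Ee^{-sZ}-e^{-s}\ge ne^{-s}\big(\mathbb Ee^{-s\ell_1/n}-e^{-s/n}\big).$$
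Applying (2) to both sides gives $\mathbb E\psi(Z)\ge n\,[\mathbb E\psi(1+\ell_1/n)-\psi(1+1/n)]$. Now use
$$\tfrac x2\log(1+x)\le\psi(1+x)-x\le\tfrac{x^2}2\qquad(x\ge0)$$
and integrate over $y$. This proves (13).

Since $\kappa(v)\le C\log(1+1/v)$, the corollary follows from Theorem 1 and (13). ∎

## 6. Proof of Theorem 3

Noisy samples can be simulated from clean ones, so $n_{\rm clean}\le n_{\rm noisy}$. We bound the first from below and the second from above.

Fix $\gamma\in(0,1)$ and put $\Lambda=\log(\sqrt d/\varepsilon)$. Then $\Lambda\to\infty$ and $\Lambda=o(d)$. Define $t_\pm$ by
$$\log t_\pm=d\mathsf C+(1\pm\gamma)\sqrt{2d\mathsf V\Lambda}.$$

### Lower bound

Under $(P^*)^{\otimes d}$, the variable $\log L$ is a sum of $d$ i.i.d. terms with finite exponential moments. The moderate deviation principle [16, Theorem 3.7.1] gives
$$\Phi(t_-)\ge\sqrt d\;\mathbb P\big(\log L\ge\log t_-+\sqrt d\big)=\sqrt d\,e^{-((1-\gamma)^2+o(1))\Lambda}.$$
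Hence $\Phi(t_-)/\varepsilon\to\infty$. For $n=\lfloor t_-/d^2\rfloor$ and large $d$, we have $Cn\log n\le t_-$ and $n^{-1/2}\log n=o(\varepsilon)$. Theorem 1 then gives $\mathcal R_n>\varepsilon$.

### Estimation from outputs

The next result holds for any channel.

**Proposition 6.** Let $t\ge1$, $0<\eta<\frac14$ and $B=1+\log t$. Suppose there are a probability density $Q$ and a measurable map $x\mapsto[x]$ into a finite set $\mathcal G$ of inputs such that, for all $x$,
$$\int W(y|x)\log_+\frac{W(y|x)}{tQ(y)}\,dy\le\eta,\qquad\operatorname{TV}\big(W(\cdot|x),W(\cdot|[x])\big)\le\frac\eta B .$$
Let $M=\lceil Bt/\eta^3\rceil$. Then some estimator based on $n$ i.i.d. outputs satisfies, for every $P$ with $\log q(Y)\in L^2$,
$$\mathbb E|\hat h-h(q)|\le C\eta\log\frac1\eta+\frac{1+M\log|\mathcal G|}n+\sqrt{\frac{\operatorname{Var}\log q(Y)}n}.$$

*Proof.* Let $\mathcal Q$ be the set of densities $\eta Q+(1-\eta)M^{-1}\sum_{j\le M}W(\cdot|x_j)$ with all $x_j\in\mathcal G$. Put
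$$\hat h=\min_{q'\in\mathcal Q}\frac1n\sum_i\log\frac1{q'(Y_i)},\qquad\tilde h=\frac1n\sum_i\log\frac1{q(Y_i)}.$$
The last term in the proposition bounds $\mathbb E|\tilde h-h(q)|$. Markov's inequality for likelihood ratios and a union bound give $\mathbb E(\tilde h-\hat h)_+\le(1+\log|\mathcal Q|)/n$. Also,
$$\mathbb E(\hat h-\tilde h)_+\le\min_{q'\in\mathcal Q}\mathbb E\log_+\frac{q(Y)}{q'(Y)}.$$
We bound this minimum by choosing $x_j=[X_j]$, with $X_j$ i.i.d. from $P$ and independent of $Y$.

Let $t'=et/\eta$ and define
$$p_1(y)=\mathbb P(L>t'\mid y),\qquad p_2(y)=\int\frac{(W(y|x)-W(y|[x]))_+}{q(y)}\,P(dx).$$
Then $\mathbb Ep_1\le\mathbb P(W/Q>et)+\mathbb P(Q/q>1/\eta)\le2\eta$, and $\mathbb Ep_2\le\eta/B$. For fixed $y$, the variable
$$Z=\frac1{Mq(y)}\sum_j\min\big\{W(y|X_j),\,W(y|[X_j]),\,t'q(y)\big\}$$
has mean at least $1-p_1-p_2$ and variance at most $t'/M\le e\eta^2/B$.

Put $A=\log_+(q/Q)$. Since $q'\ge\max\{(1-\eta)Zq,\ \eta Q\}$,
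$$\log_+(q/q')\le2\eta+4(1-Z)_++\big(A+\log(1/\eta)\big)\mathbf 1\{Z<\tfrac14\}.\tag{14}$$
We have $\mathbb E(1-Z)_+\le C\eta$. By Chebyshev's inequality,
$$\mathbb P(Z<\tfrac14\mid y)\le\mathbf 1\{p_1>\tfrac14\}+\mathbf 1\{p_2>\tfrac14\}+16e\eta^2/B .\tag{15}$$
Let $\zeta(y)=\mathbb E[\log_+(W/(tQ))\mid Y=y]$, so that $\mathbb E\zeta\le\eta$. We use two bounds on $A$.

- If $p_1>\frac14$, then $A\le4\zeta$, because $W/(tQ)\ge q/Q$ on $\{L>t'\}$.
- For every $y$, $A\le\log t+\zeta+\mathbb E[1/L\mid y]\le B+\zeta$.

Use the first bound for the first term of (15), and the second bound for the other two terms. The expectation of (14) is then at most $C\eta\log(1/\eta)$. ∎

### Upper bound

Consider the scalar channel. Rényi capacity equals Rényi radius [17]: for $s>0$,
$$\min_Q\sup_xD_{1+s}\big(W(\cdot|x)\|Q\big)=\sup_P\inf_QD_{1+s}(P_{XY}\|P\otimes Q).$$
Let $Q_s$ attain the minimum on the left. Choosing $Q=q_P$ on the right bounds this quantity by $\sup_Ps^{-1}\log\mathbb EL^s$.

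We have $|\log L|\le2(1+|Y-X|)/\sigma^2$ for every $P$. So, uniformly in $P$,
$$s^{-1}\log\mathbb EL^s=I(P)+\tfrac s2\operatorname{Var}_P(\log L)+O(s^2).$$
Both coefficients are weakly continuous in $P$. By compactness and the uniqueness of $P^*$, the supremum is $\mathsf C+s\mathsf V/2+o(s)$.

In dimension $d$, take $s=\sqrt{2\Lambda/(d\mathsf V)}$, $Q=Q_s^{\otimes d}$ and $\eta=\varepsilon e^{-\gamma\Lambda}$. Since $\log_+u\le u^s/s$, for large $d$ and every $x$,
$$\int W\log_+\frac W{t_+Q}\,dy\le s^{-1}e^{-(1+2\gamma-o(1))\Lambda}\le\eta .$$
A cubic grid with $\log|\mathcal G|=O(d\Lambda)$ meets the total variation condition. Moreover $\eta\log(1/\eta)=o(\varepsilon)$. Finally, $|\log q(y)|=O(d+|y|^2)$ gives $\operatorname{Var}\log q(Y)=O(d^2)$.

Proposition 6 now yields $n_{\rm noisy}(\varepsilon)\le t_+e^{O(\Lambda)}$. Since $\Lambda=o(\sqrt{d\Lambda})$ and $\gamma$ is arbitrary, Theorem 3 follows. ∎

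## 7. Proof of Theorem 4

We must maximize $\mathbb EL^s$ over all inputs, including structured ones such as codes. On a sphere this can be done exactly.

**Lemma 7.** Let $d\ge2$ and $0<s\le1$. Among all laws on the sphere of radius $A$ in $\mathbb R^d$, the uniform law maximizes $\mathbb EL^s$.

*Proof.* Let $M(y)=\int e^{\langle x,y\rangle}P(dx)$. Its average $\bar M(\rho)$ over $|y|=\rho$ does not depend on $P$. With $\varphi_d$ the standard Gaussian density,
$$\mathbb EL^s=e^{-A^2/2}\int\varphi_d(y)\,\frac{M((1+s)y)}{M(y)^s}\,dy.\tag{16}$$

Fix $\rho>0$. Below, integrals are over the unit sphere with its uniform probability measure. For a continuous function $v$ on that sphere, solve $\Delta u=A^2u$ in the ball of radius $(1+s)\rho$ with boundary values $u((1+s)\rho\omega)=v(\omega)$. Set $\mathcal Hv(\omega)=u(\rho\omega)$.

By the maximum principle, $\mathcal H$ is bounded and preserves nonnegativity. Suppose $v$ is a spherical harmonic of degree $j$. By the Funk–Hecke formula, the solution $\int e^{A\langle\omega,y\rangle}v(\omega)d\omega$ equals $\lambda_j(|y|)v(y/|y|)$ with $\lambda_j>0$. So $\mathcal H$ is diagonal in spherical harmonics, with positive eigenvalues. In particular it is symmetric and positive semidefinite. Its eigenvalue on constants is $\tau=\bar M(\rho)/\bar M((1+s)\rho)$.

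Let $F(\omega)=M((1+s)\rho\omega)$. Since $\Delta M=A^2M$, we have $\mathcal HF(\omega)=M(\rho\omega)$. For $v=F/\mathcal HF$,
$$\tau\Big(\int v\Big)^2\le\int v\,\mathcal Hv\le\int v^2\,\frac{\mathcal HF}F=\int v .$$
The first inequality is positive semidefiniteness. For the second, integrate
$$2v(\omega)v(\omega')\le v(\omega)^2\frac{F(\omega')}{F(\omega)}+v(\omega')^2\frac{F(\omega)}{F(\omega')}$$
against the symmetric nonnegative kernel of $\mathcal H$.

Hence $\int F/\mathcal HF\le1/\tau$, which is a form of an inequality of Friedland and Karlin [18]. By Hölder's inequality,
$$\int\frac F{(\mathcal HF)^s}\le\Big(\int F\Big)^{1-s}\tau^{-s}=\frac{\bar M((1+s)\rho)}{\bar M(\rho)^s}.$$
Equality holds for the uniform law. Integrating over $\rho$ in (16) finishes the proof. ∎

### The exponent of $\mathbb EL^s$

Let $P$ be uniform on the sphere of radius $A$, with $A^2/d\to S$. One coordinate of a uniform unit vector has density proportional to $(1-w^2)^{(d-3)/2}$. Therefore, locally uniformly in $r$ and with $z=r\sqrt S$,
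$$d^{-1}\log\bar M(r\sqrt d)\to\max_w\big\{zw+\tfrac12\log(1-w^2)\big\}=G(z).$$
The maximizer is $w=G'(z)$. We also have $zG'(z)=a(z)-1$ and $a(z)(a(z)-1)=z^2$.

The bounds $1\le\bar M(\rho)\le e^{A\rho}$ control the tails in (16). Laplace's method then gives
$$\mathbb EL^s=e^{d\Gamma(s)+o(d)}\qquad(s\ge0).\tag{17}$$
A maximizing $r$ in the definition of $\Gamma$ satisfies
$$r^2=a((1+s)z)-s\,a(z)+s.\tag{18}$$
The right side equals $1$ at $r=0$ and is $O(r)$ at infinity. It is concave in $r^2$, because
$$(1+s)^4\big(1+4(1+s)^2z^2\big)^{-3/2}\ge(1+s)(1+4z^2)^{-3/2}.$$
So the maximizer is unique, and the convex function $\Gamma$ is continuously differentiable. At $s=0$ we find $\Gamma(0)=0$ and $\Gamma'(0)=\frac12\log(1+S)>0$.

A law on the ball in $\mathbb R^d$ lifts to the sphere of the same radius in $\mathbb R^{d+1}$ by adding one coordinate. Since $\mathbb EL^s-1$ is an $f$-divergence between $P_{XY}$ and $P\otimes q$, data processing shows that lifting cannot decrease it. By Lemma 7 and (17),
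$$\sup_P\mathbb EL^s=e^{d\Gamma(s)+o(d)}\qquad(0\le s\le1).\tag{19}$$

The $\chi^2$ statement follows from the identity $\mathbb E\chi^2=(\mathbb EL-1)/n$ [1, Lemma 1]. The other two upper bounds follow from (19), (13), Corollary 2 and the inequality $\log(1+x)\le x^s/s$.

### Lower bounds

Let $P$ be uniform on the sphere of radius $\sqrt{dS}$. For $s>0$, tilt the law of $(X,Y)$ by $L^s/\mathbb EL^s$. By (17) and the differentiability of $\Gamma$, we have $d^{-1}\log L\to\Gamma'(s)$ in tilted probability. Undoing the tilt, $L=e^{d\Gamma'(s)+o(d)}$ on an event of probability
$$e^{d(\Gamma(s)-s\Gamma'(s))+o(d)}.\tag{20}$$

If $R<\Gamma'(1)$, let $s$ decrease to $\inf\{s>0:\Gamma'(s)>R\}$. This gives
$$\mathbb P(L\ge e^{dR})\ge e^{-dE(R)-o(d)}.\tag{21}$$
If $R\ge\Gamma'(1)$, take $s=1$. This gives $\mathbb E\log(1+L/n)\ge e^{-d(R-\Gamma(1))-o(d)}$. Since $E(R)<R$, the Kullback–Leibler statement follows from (13) in both cases.

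For the minimax risk we claim that
$$\Phi(e^{dR})\ge e^{-dE(R)-o(d)}\qquad\text{whenever }R<2\Gamma(1).\tag{22}$$
By (21), we may assume $R\ge\Gamma'(1)$.

Let $r$ solve (18) at $s=1$. Put $z=r\sqrt S$, $a=a(z)$ and $b=a(2z)$. Then $r^2=1+b-a\le b$ and $4a(a-1)=b(b-1)$. Consequently
$$S=\frac{z^2}{r^2}\ge\frac{b-1}4,\qquad\log\frac{ar^2}b\le\frac{(a-1)(b-a)}b=a-1-\frac{b-1}4 .$$
It follows that
$$2\Gamma(1)=b-a-S+\log\frac{ar^2}b\le\frac{b-1}2=zG'(2z).\tag{23}$$

Under the tilt with $s=1$, $|Y|/\sqrt d$ converges to $r$ in probability. Given $Y$, the density of $X$ on the sphere is proportional to $e^{2\langle x,Y\rangle}$. Hence $\langle X,Y\rangle/d\to zG'(2z)$ in tilted probability.

Fix $R'\in(R,2\Gamma(1))$ and a point $x_0$ on the sphere. By (23), symmetry and the argument for (20), there is an event of probability $e^{d(\Gamma(1)-\Gamma'(1))+o(d)}$ on which
$$L=e^{d\Gamma'(1)+o(d)},\qquad\langle X,Y\rangle\ge dR',\qquad\langle x_0,Y\rangle\le0 .$$
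Let $P'=\alpha P+(1-\alpha)\delta_{x_0}$ with $\alpha=e^{-d(R'-\Gamma'(1))}$. On that event,
$$\frac{q_{P'}(Y)}{W(Y|X)}\le\frac\alpha L+e^{\langle x_0-X,Y\rangle}\le e^{-dR'+o(d)}.$$
Under $P'$, the event retains at least a fraction $\alpha$ of its probability. So $\Phi(e^{dR})\ge e^{-d(R'-\Gamma(1))-o(d)}$. Letting $R'\downarrow R$ proves (22).

Suppose $E(R)<R/2$. Then $R<2\Gamma(1)$. Apply (22) at a slightly larger rate and use the continuity of $E$. Theorem 1 gives $\mathcal R_n\ge e^{-dE(R)-o(d)}$.

If $E(R)\ge R/2$, it suffices to show $\mathcal R_n\ge c/\sqrt n$. The function $p\mapsto I((1-p)\delta_0+p\delta_{e_1})$ does not depend on $d$. It is concave, positive on $(0,1)$ and continuous, with value zero at the endpoints. Its slope is therefore bounded away from zero on some closed subinterval of $(0,1)$. Le Cam's two-point method on that interval gives the bound. ∎
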